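\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\title[Analytic functors over a commutative ring]{On analytic functors on free groups over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\kring}{\Bbbk}
\newcommand{\kmod}{\mathtt{Mod}_\kring}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\op}{^\mathrm{op}}
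\newcommand{\f}{\mathcal{F}}
\newcommand{\fan}{\f_\omega(\gr\op;\kring)}
\newcommand{\fd}{\f_d(\gr\op;\kring)}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\uass}{\mathfrak{Ass}^u}
\newcommand{\cat}{\mathsf{Cat}\,}
\newcommand{\catlie}{\cat\lie}
\newcommand{\flie}{\f_\lie}
\newcommand{\cale}{\mathscr{E}}
\newcommand{\calg}{\mathscr{G}}
\newcommand{\cali}{\mathscr{I}}
\newcommand{\calp}{\mathscr{P}}
\newcommand{\rex}{\mathrm{Rex}^{\oplus}(\cale;\kring)}
\newcommand{\A}{\mathfrak{a}^\sharp}
\newcommand{\ab}{\overline{A}}
\newcommand{\fg}{\mathsf{F}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\filt}{\mathfrak{f}}
\newcommand{\fin}{\mathbf{Fin}}
\newcommand{\der}{\mathsf{D}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Powell identified the analytic contravariant functors on the category $\gr$ of finitely-generated free groups with the representations of $\catlie$, over a field of characteristic zero. This is extended to an arbitrary commutative ring $\kring$: the category $\fan$ is shown to be equivalent to that of right exact, sum-preserving functors on the right $\lie$-modules that are projective over the symmetric groups.

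The bounded below derived category of $\fan$ is identified with that of the cohomologically trivial $\catlie$-modules. In each polynomial degree, an explicit tilting module gives a derived equivalence with ordinary $\catlie$-modules.

A description by modules is impossible in general: unless $\kring$ is a $\rat$-algebra, $\fan$ does not have enough projectives and its derived category is not compactly generated.
\end{abstract}

\maketitle

\section{Introduction}

A functor on the category $\gr$ of finitely-generated free groups assembles representations of the automorphism groups of free groups of all ranks. Many of the basic examples, such as the quotients of the group ring by the powers of its augmentation ideal, are polynomial and are defined over the integers. One would like a linear model for such functors that retains their torsion.

Let $\kring$ be a commutative ring and $\fd$ the category of functors from $\gr\op$ to $\kring$-modules of polynomial degree at most $d$. Every functor $F$ on $\gr\op$ has a largest subfunctor $\pp_dF$ of degree at most $d$. It is \emph{analytic} if it is the union of the $\pp_dF$, and such functors form the category $\fan$.

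On the operadic side, let $\catlie$ be the $\kring$-linear category associated to the Lie operad and $\flie$ its category of left modules. The unital associative operad provides right $\catlie$-modules $A_t:=\cat\uass(-,t)$, which depend contravariantly on the free group $\fg_t$ of rank $t$. This gives the functor
\[
U:\flie\rightarrow\fan,\qquad UM(\fg_t):=A_t\otimes_{\catlie}M .
\]
Powell \cite[Theorems 1 and 3]{P1} proved that $U$ is an equivalence when $\kring$ is a field of characteristic zero.

To remove this hypothesis, we regard a left module $M$ as the functor $-\otimes_{\catlie}M$ on right modules, and then restrict the right modules on which such a functor has to be defined. Let $\cale$ be the exact category of right $\catlie$-modules $N$ such that each $N(n)$ is a projective $\kring\sym_n$-module. Let $\rex$ be the category of $\kring$-linear functors $\cale\rightarrow\kmod$ that are right exact and preserve direct sums. This depends only on the Lie operad. Our main result is:

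\begin{THM}\label{THM:main}
(Theorem \ref{thm:main}.)
For every commutative ring $\kring$, the functor $\Phi\mapsto(\fg_t\mapsto\Phi(A_t))$ is an equivalence
\[
\rex\stackrel{\simeq}{\longrightarrow}\fan .
\]
Polynomial degree at most $d$ corresponds to the vanishing of $\Phi$ on the modules that are zero in arities $\leq d$.
\end{THM}

Over a field of characteristic zero, every right module lies in $\cale$. The Eilenberg--Watts theorem then identifies $\rex$ with $\flie$, and Theorem \ref{THM:main} becomes Powell's theorem. There is also a covariant version in each polynomial degree (Corollary \ref{cor:covariant}).

The functor $U$ itself gives a second model. Let $\calg\subset\flie$ be the exact category of modules $M$ such that each $M(n)$ is a cohomologically trivial $\sym_n$-module. Over a field, this means that $M(n)$ is projective; over a $\rat$-algebra, it is no condition.

\begin{THM}\label{THM:derived}
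(Theorem \ref{thm:derived}.)
For every commutative ring $\kring$, the functor $U:\calg\rightarrow\fan$ is exact and fully faithful, and it induces an equivalence
\[
\der^+(\calg)\stackrel{\simeq}{\longrightarrow}\der^+(\fan).
\]
\end{THM}

The essential image of $\calg$ is also determined there. When the degree is bounded, there is a derived equivalence with no restriction on the modules. Write $\flie^{\leq d}$ for the category of left modules that vanish in arities $>d$.

\begin{THM}\label{THM:tilting}
(Theorem \ref{thm:tilting}.)
For every commutative ring $\kring$ and $d\in\nat$, an explicit tilting module, built from the duals of the $A_t$, induces an equivalence $\der(\flie^{\leq d})\simeq\der(\fd)$.
\end{THM}

One might hope for more: that $\fan$ is the category of modules over some divided power form of $\catlie$, or at least that Theorem \ref{THM:tilting} holds without the bound on the degree. Both statements are false.

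\begin{THM}\label{THM:sharp}
(Theorem \ref{thm:sharp}.)
The following conditions are equivalent:
\begin{enumerate}
\item $\kring$ is a $\rat$-algebra;
\item $U:\flie\rightarrow\fan$ is an equivalence;
\item $\fan$ has enough projectives;
\item $\der(\fan)$ is compactly generated.
\end{enumerate}
Moreover, $U:\flie^{\leq d}\rightarrow\fd$ is an equivalence if and only if $d!$ is invertible in $\kring$.
\end{THM}

The closest earlier result without a hypothesis on the characteristic is due to Arone \cite[Theorem B]{A}. He identifies the polynomial functors of degree at most $d$ with values in a stable $\infty$-category with truncated right comodules over the commutative operad, and hence with truncated divided power $\lie$-modules. That is a derived statement in bounded degree. Theorem \ref{THM:main} describes the abelian category itself, and Theorems \ref{THM:main}, \ref{THM:derived} and \ref{THM:sharp} treat all analytic functors. Theorem \ref{THM:tilting} is nearer to his work: one expects an abstract equivalence of this form to follow from it by Koszul duality. The contribution here is the tilting module.

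Hartl, Pirashvili and Vespa \cite{HPV} describe polynomial functors over $\zed$ by non-linear Mackey functors, without reference to the Lie operad. Kim and Vespa \cite{KV} consider Powell's bimodule and the associated functor of primitives, and identify analytic \emph{exponential} functors over any commutative ring with conilpotent cocommutative Hopf algebras. Kim has since studied Powell's adjunction further over general rings.

\subsection{The approach}

In characteristic zero, the $A_t$ are projective right $\catlie$-modules. In general they are only filtered by modules induced from permutation representations, but this is enough to make them projective in $\cale$ (Section \ref{sect:bimodule}). That the Poincar\'e--Birkhoff--Witt theorem for twisted Lie algebras needs no hypothesis on the characteristic is familiar from the work of Stover \cite{S}.

The second ingredient is an integral Schur--Weyl duality (Theorem \ref{thm:schur_weyl}): the morphisms between the $A_t$ form the completion of $\kring\gr\op$ with respect to the augmentation ideals. Over $\rat$, this completion was described in terms of $\catlie$ by Powell \cite{P2}. Together, the two ingredients follow the pattern of Ringel duality \cite{Rin,BS}, although that theory is not used.

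\subsection{Notation}

Throughout, $\kring$ is a commutative unital ring and $\otimes$ means $\otimes_\kring$. We write:
\begin{itemize}
\item $\mathbf{n}$ for $\{1,\ldots,n\}$, $\sym_n$ for its symmetric group and $\fin(n,t)$ for the set of maps $\mathbf{n}\rightarrow\mathbf{t}$;
\item $\fg_t$ for the free group on $x_1,\ldots,x_t$ and $\star$ for the free product;
\item $\A$ for the functor $G\mapsto\hom(G,\kring)$ on $\gr\op$;
\item $\hom_\lie$, $\ext_\lie$, $\otimes_\lie$ and $\tor^\lie$ for the operations over $\catlie$;
\item $\der$ and $\der^+$ for the unbounded and the bounded below derived categories of cochain complexes.
\end{itemize}

\tableofcontents

\part{The twisting bimodule over a commutative ring}

\section{Recollections on modules over $\catlie$}
\label{sect:modules}

This section introduces the two exact categories on which the models are based.

The category $\catlie$ has set of objects $\nat$ and morphisms
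\[
\catlie(m,n)=\bigoplus_{f:\mathbf{m}\twoheadrightarrow\mathbf{n}}\ \bigotimes_{i=1}^n\lie(f^{-1}(i)),
\]
where $\lie(S)$ is the multilinear part of the free Lie algebra on $S$. Thus $\catlie(m,n)=0$ for $m<n$, and $\catlie(n,n)=\kring\sym_n$. Each $\lie(S)$ is $\kring$-free and $\sym_n$ acts freely on the surjections onto $\mathbf{n}$, so $\catlie(m,n)$ is a free left $\kring\sym_n$-module of finite rank.

Left modules are covariant $\kring$-linear functors to $\kmod$ and right modules are contravariant ones.

\begin{nota}
For a left module $M$, let $M^{\leq d}$ be the submodule formed by the arities $\leq d$. For a right module $N$, let $N_{\leq d}$ be the quotient formed by these arities. For a $\kring\sym_n$-module $V$, let $V\langle n\rangle$ be the left or right module equal to $V$ in arity $n$ and to zero elsewhere.
\end{nota}

A $\kring\sym_n$-module $V$ is \emph{cohomologically trivial} if the Tate cohomology $\widehat{H}^*(K;V)$ vanishes for every subgroup $K\subset\sym_n$. In that case $H^i(K;V)=0=H_i(K;V)$ for $i>0$. The class of such modules is closed under direct sums and summands, and has the two-out-of-three property for short exact sequences. It contains the induced modules $\kring\sym_n\otimes Q$, hence the projective modules. It contains every module if $n!$ is invertible in $\kring$. (See \cite[Chapter VI]{Br}.)

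\begin{defn}
Let
\begin{enumerate}
\item $\cale$ be the category of right $\catlie$-modules $N$ with each $N(n)$ projective over $\kring\sym_n$;
\item $\calg$ be the category of left $\catlie$-modules $M$ with each $M(n)$ cohomologically trivial.
\end{enumerate}
\end{defn}

Both are closed under extensions, and so are exact categories. Both are closed under direct sums, summands, truncations and kernels of surjections. In addition, $\calg$ is closed under cokernels of injections.

\section{The bimodule and its filtration}
\label{sect:bimodule}

Here we recall Powell's bimodule, in a form that makes sense over any ring, and establish its acyclicity properties.

\subsection{The construction}

Let $H_n$ be the tensor Hopf algebra on primitive generators $v_1,\ldots,v_n$. Then $A_t(n)=\cat\uass(n,t)$ is the multilinear part of $H_n^{\otimes t}$. It has a basis of $t$-tuples $w$ of words which, between them, use each letter exactly once. Let $f_w\in\fin(n,t)$ record which word contains each letter.

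For a weakly increasing map $r:\mathbf{n}\rightarrow\mathbf{t}$, let $b_r$ be the tuple with $f_{b_r}=r$ whose words are increasing. The $b_r$ form a basis of $A_t(n)$ as a free $\kring\sym_n$-module.

A morphism in $\catlie(m,n)$ acts by substituting Lie elements for $v_1,\ldots,v_n$. This makes $A_t$ an object of $\cale$.

For a cocommutative Hopf algebra $H$, the coalgebra maps $H^{\otimes t}\rightarrow H$ form a group under convolution. Sending $x_i$ to the $i$th projection defines a homomorphism from $\fg_t$ to this group. Since $\hom(\fg_s,\fg_t)=\fg_t^s$, one obtains
\[
\theta:\kring[\fg_t^s]\rightarrow\hom_\kring(H^{\otimes t},H^{\otimes s}),
\]
which is a morphism of algebras for the convolution product. These maps make $\fg_t\mapsto H^{\otimes t}$ a functor on $\gr\op$, naturally in $H$. Substitution of Lie elements is a morphism of Hopf algebras $H_n\rightarrow H_m$. Hence $\fg_t\mapsto A_t$ is a functor $\gr\op\rightarrow\cale$, whose effect on morphisms is again written $\theta$.

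\begin{nota}
Let $\ab_t\subset A_t$ be the submodule spanned by the tuples of non-empty words.
\end{nota}

Sorting tuples by their set of non-empty words gives $A_t\cong\bigoplus_{S\subset\mathbf{t}}\ab_{|S|}$. One has $\ab_t(n)=0$ for $n<t$, and $\ab_t(t)\cong\kring\sym_t$.

\subsection{The Poincar\'e--Birkhoff--Witt filtration}

Let $\filt_jA_t\subset A_t$ be the submodule generated by the arities $\leq j$, and similarly for $\ab_t$.

\begin{prop}\label{prop:pbw}
There are isomorphisms of right modules
\[
\filt_jA_t/\filt_{j-1}A_t\cong\kring\fin(j,t)\otimes_{\sym_j}\catlie(-,j),
\]
given in arity $j$ by $w\mapsto f_w$. The same holds for $\ab_t$, with $\fin(j,t)$ replaced by the subset of surjections. In particular, $\filt_t\ab_t\cong\catlie(-,t)$, generated by $(v_1,\ldots,v_t)$.
\end{prop}

\begin{proof}
Modulo $\filt_{j-1}$, adjacent letters of a word in $A_t(j)$ commute. The module structure therefore defines a map from the right hand side to the left hand side.

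The free Lie algebra $L$ on $v_1,\ldots,v_m$ has a multihomogeneous $\kring$-basis, and $H_m^{\otimes t}$ is the enveloping algebra of $L^{\oplus t}$. The Poincar\'e--Birkhoff--Witt theorem identifies the $j$th layer of its standard filtration with $S^j(L^{\oplus t})$ (see \cite[Chapters I and II]{Bo}). In arity $m$, our map is the multilinear part of this isomorphism. It respects the set of non-empty words, which gives the statement for $\ab_t$.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $B$ be one of $A_t$, $\ab_t$ and $\ab_t/\filt_t\ab_t$.
\begin{enumerate}
\item If $N\in\cale$, then $\ext^1_\lie(B,N)=0$.
\item If $M\in\calg$, then $\tor_i^\lie(B,M)=0$ for $i>0$.
\item If $M\in\flie^{\leq d}$ and each $M(n)$ is projective over $\kring\sym_n$, then $B\otimes_\lie M$ is projective over $\kring$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:pbw}, $B$ has an exhaustive increasing filtration with layers $B_j=X_j\otimes_{\sym_j}\catlie(-,j)$, where $X_j$ is a permutation module. Since $\catlie(m,j)$ is free over $\kring\sym_j$, a projective resolution of $X_j$ induces one of $B_j$. Hence
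\[
\ext^i_\lie(B_j,N)\cong\ext^i_{\kring\sym_j}(X_j,N(j)),\qquad
\tor_i^\lie(B_j,M)\cong\tor_i^{\kring\sym_j}(X_j,M(j)).
\]
By Shapiro's lemma, these are finite sums of (co)homology groups of subgroups of $\sym_j$ with cohomologically trivial coefficients. They therefore vanish for $i>0$.

A splitting of an extension of $B$ by $N$ can thus be extended from each stage of the filtration to the next, which gives (1). Statement (2) follows since $\tor$ commutes with filtered colimits. In (3), $B\otimes_\lie M$ has a finite filtration with layers $X_j\otimes_{\sym_j}M(j)$, and these are $\kring$-projective.
\end{proof}

\begin{cor}\label{cor:basic}
\
\begin{enumerate}
\item Direct sums of the modules $A_t$ are projective in the exact category $\cale$. Each $N\in\cale$ is a quotient of a direct sum of modules $\ab_t$, where only those $t$ with $N(t)\neq0$ are needed.
\item The functor $U$ is exact on $\calg$. For $M\in\calg$, the map $M(t)\rightarrow\ab_t\otimes_\lie M$, $x\mapsto(v_1,\ldots,v_t)\otimes x$, is injective.
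\item For any $\kring\sym_n$-module $V$, one has $U(V\langle n\rangle)\cong(\A)^{\otimes n}\otimes_{\sym_n}V$.
\end{enumerate}
\end{cor}

\begin{proof}
An element of $N(t)$ defines a map $\filt_t\ab_t\cong\catlie(-,t)\rightarrow N$, and this extends to $\ab_t$ by Lemma \ref{lem:acyclic}(1). The rest of (1) and (2) is immediate from that lemma.

For (3), $A_t\otimes_\lie V\langle n\rangle$ is obtained by tensoring $V$ over $\sym_n$ with $A_t(n)/\filt_{n-1}A_t(n)$. This quotient is the multilinear part of $S(\kring^n)^{\otimes t}=S(\A(\fg_t)\otimes\kring^n)$, which is $\A(\fg_t)^{\otimes n}$. The identification is natural in $\fg_t$ because $H_n\rightarrow S(\kring^n)$ is a morphism of Hopf algebras.
\end{proof}

\section{Schur--Weyl duality and the polynomial filtration}
\label{sect:sw}

We now determine the morphisms between the truncations of the $A_t$, and use them to characterize polynomial functors.

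\subsection{Morphisms between the modules $A_t$}

\begin{thm}\label{thm:schur_weyl}
Let $I\subset\kring[\fg_t^s]$ be the augmentation ideal. For $d\in\nat$, the map $\theta$ induces an isomorphism
\[
\kring[\fg_t^s]/I^{d+1}\stackrel{\cong}{\longrightarrow}\hom_\lie\big((A_t)_{\leq d},(A_s)_{\leq d}\big).
\]
\end{thm}

\begin{proof}
Filter the target by the submodules $K^n$ of morphisms that vanish in arities $<n$, so that $K^{d+1}=0$. For $n\leq d$, a morphism in $K^n$ vanishes on $\filt_{n-1}A_t(n)$. Proposition \ref{prop:pbw} therefore gives an injection
\[
K^n/K^{n+1}\hookrightarrow\hom_{\sym_n}(\kring\fin(n,t),A_s(n)).
\]

An element of $\theta(I)$ vanishes on the degree zero part of $H^{\otimes t}$. A convolution product of $n$ such elements vanishes in degrees $<n$, so $\theta(I^n)\subset K^n$. It suffices to show that the composite
\begin{equation}\label{eqn:graded}
I^n/I^{n+1}\rightarrow K^n/K^{n+1}\hookrightarrow\hom_{\sym_n}(\kring\fin(n,t),A_s(n))
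\end{equation}
is bijective for $n\leq d$, since both arrows are then bijective.

Write $x_a^{(c)}\in\fg_t^s$ for the generator $x_a$ of the $c$th factor. The elements $x_a^{(c)}-1$ span $I/I^2$, and those from different factors commute. Hence $I^n/I^{n+1}$ is spanned by the ordered products
\[
m_{i,r}:=\big(x_{i(1)}^{(r(1))}-1\big)\cdots\big(x_{i(n)}^{(r(n))}-1\big),
\]
where $i\in\fin(n,t)$ and $r:\mathbf{n}\rightarrow\mathbf{s}$ is weakly increasing.

In degree one, $\theta(x_a^{(c)}-1)$ moves a letter from the $a$th factor of $H^{\otimes t}$ to the $c$th factor of $H^{\otimes s}$, and kills the letters in the other factors. For a basis element $w\in A_t(n)$, the component of multidegree $(1,\ldots,1)$ of the $n$-fold coproduct of $w$ is the sum over all orderings of its letters. Thus
\[
\theta(m_{i,r})(w)=\sum_{\sigma\in\sym_n,\ f_w\circ\sigma=i}b_r^{\sigma},
\]
where $b_r^\sigma$ is obtained from $b_r$ by replacing each $v_l$ by $v_{\sigma(l)}$. In particular, the coefficient of $b_{r'}$ in this sum is $1$ if $(f_w,r')=(i,r)$, and is $0$ otherwise.

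The module $A_s(n)$ is free over $\kring\sym_n$ on the $b_{r'}$. An equivariant map $\varphi:\kring\fin(n,t)\rightarrow A_s(n)$ is therefore specified, freely and uniquely, by the coefficients of the $b_{r'}$ in the elements $\varphi(f)$. So \eqref{eqn:graded} sends the spanning family $(m_{i,r})$ to a basis, and it is bijective.
\end{proof}

\subsection{Polynomial functors}

For $G=G_1\star\cdots\star G_m$ in $\gr$, let $q_i$ be the endomorphism that kills $G_i$ and fixes the other factors. The $q_i$ are commuting idempotents; set
\[
e(G_1,\ldots,G_m):=\prod_{i=1}^m(1-q_i).
\]
A functor on $\gr$ or $\gr\op$ has \emph{degree at most $d$} if its $\kring$-linear extension kills every $e(G_1,\ldots,G_{d+1})$. The images of these idempotents are the cross-effects, so this is the usual definition.

For a functor $F$ on $\gr\op$, let $\overline{F}(t)\subset F(\fg_t)$ be the image of $e(\fg_1,\ldots,\fg_1)$, with $t$ factors. Then $F(\fg_t)\cong\bigoplus_{S\subset\mathbf{t}}\overline{F}(|S|)$. On $A_t$, the same idempotent is the projection onto $\ab_t$. In particular, $\overline{UM}(t)=\ab_t\otimes_\lie M$.

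Let $\cali_d$ be the two-sided ideal of $\kring\gr$ formed by the morphisms that act by zero on the truncations $(A_t)_{\leq d}$. By Theorem \ref{thm:schur_weyl}, its component in $\kring[\fg_t^s]$ is $I^{d+1}$. The next statement is therefore the known relation between polynomiality and the Passi functors (cf. \cite{HPV,DPV}).

\begin{prop}\label{prop:poly}
A functor on $\gr$ or $\gr\op$ has degree at most $d$ if and only if it kills $\cali_d$. For $F$ on $\gr\op$, the subfunctor $\pp_dF$ consists of the elements annihilated by $\cali_d$.
\end{prop}

\begin{proof}
We show that the elements $e=e(G_1,\ldots,G_{d+1})$ generate $\cali_d$; both statements follow.

In a tuple of words with at most $d$ letters in total, all the words belonging to some factor $G_i$ are empty. The tuple is then fixed by $q_i$, and so is killed by $e$. Hence $e\in\cali_d$.

Conversely, $I^{d+1}$ is spanned by products $(g_1-1)\cdots(g_{d+1}-1)$ with $g_i\in\fg_t^s=\hom(\fg_s,\fg_t)$. Take every $G_i$ equal to $\fg_s$. Let $\delta:\fg_s\rightarrow G$ send each generator to the ordered product of its $d+1$ copies, and let $g:G\rightarrow\fg_t$ restrict to $g_i$ on $G_i$. Then $g\circ e\circ\delta$ is the given product.
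\end{proof}

It follows that $\fan$ is closed under subfunctors, quotients and direct sums, and so is a Grothendieck category. Also, $U(M^{\leq d})$ has degree at most $d$ for every left module $M$, so $UM$ is analytic.

\begin{cor}\label{cor:lambda}
Set $\Lambda_d:=\mathrm{End}_\lie\big(\bigoplus_{t\leq d}(\ab_t)_{\leq d}\big)$. Then $F\mapsto\bigoplus_{t\leq d}\overline{F}(t)$ is an equivalence from $\fd$ to left $\Lambda_d$-modules. Likewise, $\f_d(\gr;\kring)$ is equivalent to right $\Lambda_d$-modules.
\end{cor}

\begin{proof}
By Theorem \ref{thm:schur_weyl}, the quotient of $\kring\gr\op$ by $\cali_d$ is the full subcategory of right modules on the $(A_t)_{\leq d}$. Each of these is a finite sum of modules $(\ab_s)_{\leq d}$ with $s\leq d$, and each of the latter occurs as a summand. Now apply Proposition \ref{prop:poly}.
\end{proof}

\part{Models for analytic functors}

\section{The equivalence of abelian categories}
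\label{sect:main}

Theorem \ref{THM:main} is proved in this section. The main point is that preservation of direct sums forces analyticity; this type of argument is familiar from the theory of contramodules (cf. \cite{Pos}).

\begin{defn}
Let $\rex$ be the category of $\kring$-linear functors $\Phi:\cale\rightarrow\kmod$ that preserve direct sums and that send each short exact sequence $0\rightarrow N'\rightarrow N\rightarrow N''\rightarrow0$ in $\cale$ to an exact sequence $\Phi N'\rightarrow\Phi N\rightarrow\Phi N''\rightarrow0$. Write $\Phi A$ for the functor $\fg_t\mapsto\Phi(A_t)$.
\end{defn}

Let $\calp\subset\cale$ be the full subcategory of direct sums of the modules $A_t$.

\begin{lem}\label{lem:continuity}
Let $\Phi:\calp\rightarrow\kmod$ be $\kring$-linear and sum-preserving, and let $x\in\Phi(A_t)$. There is $d\in\nat$ such that $\Phi(r)x=0$ for all $s$ and all $r:A_t\rightarrow A_s$ that vanish in arities $\leq d$. In particular, $\Phi A$ is analytic.
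\end{lem}

\begin{proof}
Otherwise, for each $d$, choose $r_d:A_t\rightarrow A_{s_d}$ that vanishes in arities $\leq d$ and satisfies $\Phi(r_d)x\neq0$. In any given arity, only finitely many $r_d$ are non-zero. They are therefore the components of a morphism $r:A_t\rightarrow\bigoplus_dA_{s_d}$. The element $\Phi(r)x$ of $\bigoplus_d\Phi(A_{s_d})$ then has infinitely many non-zero components, which is absurd. The last statement follows from Proposition \ref{prop:poly}.
\end{proof}

\begin{prop}\label{prop:on_P}
The functor $\Phi\mapsto\Phi A$ is an equivalence from the category of $\kring$-linear, sum-preserving functors $\calp\rightarrow\kmod$ to $\fan$.
\end{prop}

\begin{proof}
Let $F$ be analytic, $x\in\pp_dF(\fg_t)$ and $r:A_t\rightarrow A_s$. By Theorem \ref{thm:schur_weyl}, there is $\rho\in\kring[\fg_t^s]$ such that $\theta(\rho)$ agrees with $r$ in arities $\leq d$. Set
\[
r\cdot x:=F(\rho)x\in\pp_dF(\fg_s).
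\]
By Proposition \ref{prop:poly}, this is independent of $\rho$ and of $d$. The action is bilinear, associative and unital, and it commutes with natural transformations of analytic functors.

Each $A_t(n)$ is finitely generated over $\kring$. Thus a morphism $\bigoplus_\alpha A_{t_\alpha}\rightarrow\bigoplus_\beta A_{s_\beta}$ is a matrix $(r_{\beta\alpha})$ such that, for fixed $\alpha$ and $d$, almost all the $r_{\beta\alpha}$ vanish in arities $\leq d$. Put
\[
\Phi_F\Big(\bigoplus_\alpha A_{t_\alpha}\Big):=\bigoplus_\alpha F(\fg_{t_\alpha}),
\]
and let the matrix send $x\in F(\fg_{t_\alpha})$ to $(r_{\beta\alpha}\cdot x)_\beta$. This family has finite support. The action on $\pp_dF$ depends only on arities $\leq d$, where composition is given by finite sums of products of entries. Hence $\Phi_F$ is a functor. It preserves direct sums, it is natural in $F$, and $\Phi_FA=F$.

Conversely, suppose that $F=\Phi A$. Given $x$, take $d$ as in Lemma \ref{lem:continuity}, and $\rho$ as above. Then $\Phi(r-\theta(\rho))x=0$, so $\Phi(r)x=r\cdot x$. Since $\Phi$ preserves direct sums, this gives an isomorphism $\Phi_F\cong\Phi$, natural in $\Phi$.
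\end{proof}

\begin{thm}\label{thm:main}
The functor $\Phi\mapsto\Phi A$ is an equivalence $\rex\rightarrow\fan$. Moreover, $\Phi A$ has degree at most $d$ if and only if $\Phi(N)=0$ for all $N\in\cale$ with $N_{\leq d}=0$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:basic}(1), the objects of $\calp$ are projective in $\cale$, and every $N\in\cale$ is a quotient of one of them. The kernel lies in $\cale$. Hence $N$ has a resolution $P_\bullet\rightarrow N$ in the exact category $\cale$ by objects of $\calp$, unique up to homotopy.

A right exact functor satisfies $\Phi(N)\cong\mathrm{coker}(\Phi P_1\rightarrow\Phi P_0)$. Conversely, this formula extends any $\kring$-linear functor on $\calp$ to $\cale$. The extension is right exact, by the horseshoe lemma. It preserves direct sums if the original functor does, since a sum of resolutions is a resolution. So restriction identifies $\rex$ with the source category of Proposition \ref{prop:on_P}, and the first statement follows.

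Write $F=\Phi A$, so that $\Phi(\ab_t)=\overline{F}(t)$. If $F$ has degree at most $d$, this is zero for $t>d$. By Corollary \ref{cor:basic}(1), $\Phi$ then vanishes on every $N$ with $N_{\leq d}=0$. Conversely, that vanishing gives $\Phi(A_t)\cong\Phi((A_t)_{\leq d})$ by right exactness, so $F$ kills $\cali_d$.
\end{proof}

Under this equivalence, $UM$ corresponds to the restriction of $-\otimes_\lie M$ to $\cale$.

For covariant functors, let $\cale_{\leq d}\subset\cale$ consist of the modules that vanish in arities $>d$.

\begin{cor}\label{cor:covariant}
The category $\f_d(\gr;\kring)$ is equivalent to that of left exact $\kring$-linear functors $(\cale_{\leq d})\op\rightarrow\kmod$ that turn direct sums into products. In particular, $N\mapsto\hom_\lie(A_\bullet,N)$ is an exact, fully faithful functor $\cale_{\leq d}\rightarrow\f_d(\gr;\kring)$.
\end{cor}

\begin{proof}
The direct sums of the $(\ab_t)_{\leq d}$ provide enough projectives in $\cale_{\leq d}$. As in the previous proof, the functors in question correspond to their restrictions to these sums. The $(\ab_t)_{\leq d}$ are finitely generated, so the restrictions amount to right $\Lambda_d$-modules, and Corollary \ref{cor:lambda} applies. The last statement follows from Yoneda's lemma and Lemma \ref{lem:acyclic}(1).
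\end{proof}

\section{Cohomologically trivial modules and the derived category}
\label{sect:derived}

We prove Theorem \ref{THM:derived} by showing that $U$ matches up the injective objects of $\calg$ and of $\fan$.

\subsection{Cofree objects}

For a sequence $Q=(Q_s)_{s\in\nat}$ of $\kring$-modules, define the left module
\[
J(Q):=\bigoplus_{s\in\nat}\hom_\kring(\ab_s,Q_s).
\]
In arity $n$, only the terms with $s\leq n$ contribute, and they are induced $\sym_n$-modules. So $J(Q)$ belongs to $\calg$, and the sum is also a product. Evaluation gives maps $\mathrm{ev}_s:\ab_s\otimes_\lie J(Q)\rightarrow Q_s$. For every $M\in\flie$, these induce
\begin{equation}\label{eqn:cofree}
\hom_\lie(M,J(Q))\cong\prod_s\hom_\kring(\ab_s\otimes_\lie M,Q_s)=\prod_s\hom_\kring(\overline{UM}(s),Q_s).
\end{equation}

\begin{prop}\label{prop:cofree}
For every analytic functor $F$, composition with the maps $\mathrm{ev}_s$ is a bijection
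\[
\hom_{\fan}(F,UJ(Q))\stackrel{\cong}{\longrightarrow}\prod_s\hom_\kring(\overline{F}(s),Q_s).
\]
\end{prop}

\begin{proof}
Let $N$ be a right module that vanishes in large arities and has each $N(n)$ free of finite rank over $\kring\sym_n$. For a $\kring$-module $R$, consider
\[
\nu_N:A_t\otimes_\lie\hom_\kring(N,R)\rightarrow\hom_\kring(\hom_\lie(A_t,N),R),\qquad
a\otimes\lambda\mapsto(\varphi\mapsto\lambda\varphi(a)).
\]
Suppose first that $N=\kring\sym_n\langle n\rangle$. Taking the coefficient of the identity permutation identifies $\hom_\lie(A_t,N)$ with $\kring^{\fin(n,t)}$, and identifies $\nu_N$ with the identity of $R^{\fin(n,t)}$.

A general $N$ is a finite iterated extension of such modules. By Lemma \ref{lem:acyclic}(1), $\hom_\lie(A_t,-)$ sends these extensions to short exact sequences of free $\kring$-modules. So the target of $\nu$ is exact on them. The source is exact on them by Corollary \ref{cor:basic}(2). Thus $\nu_N$ is an isomorphism.

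Set $C_d:=U(J(Q)^{\leq d})$. Taking $N=(\ab_s)_{\leq d}$ gives
\[
C_d(\fg_t)\cong\bigoplus_{s\leq d}\hom_\kring\big(\hom_\lie(A_t,(\ab_s)_{\leq d}),Q_s\big),
\]
naturally in $\fg_t$. By Corollary \ref{cor:lambda} and Yoneda's lemma, the maps $\mathrm{ev}_s$ therefore induce
\[
\hom(F,C_d)\cong\prod_s\hom_\kring(\overline{F}(s),Q_s)
\]
for all $F$ of degree at most $d$.

Since $U$ is exact on $\calg$ and preserves colimits, $UJ(Q)$ is the increasing union of the $C_d$. The bijections above are compatible as $d$ grows. For $d'\geq d$, any map to $C_{d'}$ from a functor of degree at most $d$ thus factors through $C_d$. Hence $\pp_dUJ(Q)=C_d$, and the proposition holds for polynomial $F$. The general case follows on writing $F$ as the colimit of the $\pp_dF$.
\end{proof}

\subsection{The comparison}

\begin{thm}\label{thm:derived}
\
\begin{enumerate}
\item The functor $U:\calg\rightarrow\fan$ is exact and fully faithful. It induces an equivalence $\der^+(\calg)\rightarrow\der^+(\fan)$.
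\item If $M\in\calg$ vanishes in arities $\leq d$ and $F\in\fd$, then $\ext^*_{\fan}(F,UM)=0$.
\item For $M\in\calg$, one has $\pp_dUM=U(M^{\leq d})$.
\item An analytic functor $F$ lies in the essential image of $\calg$ if and only if each layer $\pp_nF/\pp_{n-1}F$ has the form $(\A)^{\otimes n}\otimes_{\sym_n}V_n$ with $V_n$ cohomologically trivial.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathscr{J}$ be the additive category of the modules $J(Q)$ with every $Q_s$ an injective $\kring$-module. By \eqref{eqn:cofree} and Corollary \ref{cor:basic}(2), its objects are injective in the exact category $\calg$. By Proposition \ref{prop:cofree}, their images under $U$ are injective in $\fan$. Comparing the two formulae shows that $U$ is fully faithful on $\mathscr{J}$.

For $F$ analytic, choose embeddings $\overline{F}(s)\hookrightarrow Q_s$ in injective modules. The kernel $F'$ of the resulting map $F\rightarrow UJ(Q)$ has $\overline{F'}(s)=0$ for all $s$, so it is zero.

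For $M\in\calg$, choose embeddings $\ab_s\otimes_\lie M\hookrightarrow Q_s$ in injective modules. In arity $s$, the resulting map $M\rightarrow J(Q)$ followed by evaluation on $(v_1,\ldots,v_s)$ is the composite
\[
M(s)\rightarrow\ab_s\otimes_\lie M\hookrightarrow Q_s .
\]
This is injective by Corollary \ref{cor:basic}(2). So $M$ embeds in $J(Q)$, with cokernel in $\calg$.

Thus $\mathscr{J}$ and $U\mathscr{J}$ provide enough injectives in $\calg$ and $\fan$ respectively. Both derived categories are consequently equivalent to the homotopy category of bounded below complexes in $\mathscr{J}$, compatibly with $U$ (see \cite{K2} for the case of exact categories). This proves (1), including full faithfulness on $\calg$.

In the situation of (2), one can instead take $Q_s=0$ for $s\leq d$ when embedding $M$. Then $J(Q)$ and the cokernel again vanish in arities $\leq d$. Iterating gives an injective resolution of $UM$ whose terms receive no non-zero map from $F$, by Proposition \ref{prop:cofree}. This proves (2).

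Applying (2) to $M/M^{\leq d}$ gives (3). Together with Corollary \ref{cor:basic}(3), this shows that the condition in (4) is necessary.

Conversely, suppose that the condition holds and that $\pp_{n-1}F\cong UM_{n-1}$ with $M_{n-1}\in\calg$. By (1), $U$ is bijective on $\ext^1$. So $\pp_nF\cong UM_n$ for an extension $M_n$ of $V_n\langle n\rangle$ by $M_{n-1}$. The union $M$ of the $M_n$ lies in $\calg$, and $F\cong UM$.
\end{proof}

In particular, $\fan$ is equivalent to the full subcategory of $\der^+(\calg)$ on the complexes $X$ for which every $A_t\otimes_\lie X$ has cohomology concentrated in degree zero.

\section{Tilting in bounded degree}
\label{sect:tilting}

The proof of Theorem \ref{THM:tilting} relies on the following result of tilting theory (see \cite{Ric}, and \cite{K1} for unbounded complexes). Suppose that a left module $W$ over a ring $\Gamma$ satisfies:
\begin{enumerate}
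\item[(a)] $W$ has a finite resolution by finitely-generated projective modules;
\item[(b)] $\ext^i_\Gamma(W,W)=0$ for $i>0$;
\item[(c)] $\Gamma$ lies in the thick subcategory of the derived category generated by $W$.
\end{enumerate}
Then $\mathrm{RHom}_\Gamma(W,-)$ is an equivalence onto the derived category of right $\mathrm{End}(W)$-modules. The opposite rings are then also derived equivalent.

Fix $d$. The category $\flie^{\leq d}$ is that of left modules over the ring $\bigoplus_{m,n\leq d}\catlie(m,n)$. Set
\[
W_t:=\hom_\kring((\ab_t)_{\leq d},\kring),\qquad W:=\bigoplus_{t\leq d}W_t .
\]

\begin{thm}\label{thm:tilting}
The module $W$ satisfies (a), (b) and (c), and $\mathrm{RHom}_\lie(W,-)$ is an equivalence $\der(\flie^{\leq d})\rightarrow\der(\fd)$. Likewise, $\f_d(\gr;\kring)$ is derived equivalent to the category of right $\catlie$-modules that vanish in arities $>d$.
\end{thm}

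\begin{proof}
Let $\mathscr{T}\subset\flie^{\leq d}$ be the class of modules that are finitely-generated projective over $\kring\sym_n$ in each arity $n$. It contains $W$.

For $M\in\mathscr{T}$, the module $\bigoplus_m\catlie(m,-)\otimes_{\sym_m}M(m)$ is finitely-generated projective and lies in $\mathscr{T}$. Its map to $M$ is surjective, and is bijective in the top arity of $M$. The kernel lies in $\mathscr{T}$ and has smaller top arity. Induction gives (a).

Let $P_\bullet\rightarrow W$ be such a resolution. Then
\[
\hom_\lie(P_\bullet,W_t)\cong\hom_\kring(\ab_t\otimes_\lie P_\bullet,\kring).
\]
By Lemma \ref{lem:acyclic}(2) and (3), $\ab_t\otimes_\lie P_\bullet$ is a $\kring$-projective resolution of the projective $\kring$-module $\ab_t\otimes_\lie W$. This gives (b).

The module $W_t$ has submodule $W_t^{\leq t}\cong\kring\sym_t\langle t\rangle$. The quotient is a finite iterated extension of modules $\kring\sym_n\langle n\rangle$ with $t<n\leq d$. By descending induction on $t$, the thick subcategory generated by $W$ contains $\kring\sym_t\langle t\rangle$ for all $t\leq d$. Each $\catlie(m,-)$ with $m\leq d$ is a finite iterated extension of these, which gives (c).

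Finally, $\kring$-linear duality gives $\mathrm{End}(W)\cong\Lambda_d\op$, and Corollary \ref{cor:lambda} completes the proof.
\end{proof}

\begin{cor}\label{cor:selfext}
If $\kring$ is a field and $d\geq1$, then $\ext^i_{\fd}(\A,\A)=0$ for $i>0$.
\end{cor}

\begin{proof}
The dual of $\catlie(-,1)_{\leq d}$ is injective in $\flie^{\leq d}$, so it has no higher self-extensions. The equivalence sends it to the $\Lambda_d$-module $\bigoplus_t\ab_t(1)$, which corresponds to the functor $\fg_t\mapsto A_t(1)=\A(\fg_t)$.
\end{proof}

\begin{rem}
Corollary \ref{cor:selfext} is known; it is a consequence of the results of \cite{DPV}. The proof also shows that the equivalence of Theorem \ref{thm:tilting} is in general not induced by $U$, which sends the projective module $\kring\langle1\rangle$ to $\A$.
\end{rem}

\part{The dependence on the ground ring}

\section{Obstructions to a description by modules}
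\label{sect:sharp}

This section determines when the preceding results can be strengthened to a Morita equivalence.

\begin{thm}\label{thm:sharp}
The following conditions are equivalent:
\begin{enumerate}
\item $\kring$ is a $\rat$-algebra;
\item $U:\flie\rightarrow\fan$ is an equivalence;
\item $\fan$ has enough projectives;
\item $\der(\fan)$ is compactly generated.
\end{enumerate}
Moreover, $U:\flie^{\leq d}\rightarrow\fd$ is an equivalence if and only if $d!$ is invertible in $\kring$.
\end{thm}

For the next two subsections, let $p$ be a prime that is not invertible in $\kring$. Choose a ring homomorphism from $\kring$ to an infinite field $\kappa$ of characteristic $p$, and set
\[
\A_\kappa:=\A\otimes\kappa,\qquad Y_n:=(\A)^{\otimes n}\otimes\kappa\cong U(\kappa\sym_n\langle n\rangle).
\]
By Theorem \ref{thm:derived}(2),
\begin{equation}\label{eqn:orthogonal}
\ext^*_{\fan}(F,Y_n)=0\quad\text{whenever $F$ is polynomial of degree $<n$.}
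\end{equation}

\subsection{Projective objects}

\begin{lem}\label{lem:no_projectives}
There is no non-zero map to $\A_\kappa$ from a projective object of $\fan$. If $d\geq p$, then $\A$ is not projective in $\fd$.
\end{lem}

\begin{proof}
Let $n=p^r$. For a finite-dimensional $\mathbb{F}_p$-vector space $V$, the dual of the Frobenius map $V^*\hookrightarrow S^n(V^*)$ is a natural surjection $(V^{\otimes n})^{\sym_n}\twoheadrightarrow V$. Take $V=\hom(G,\mathbb{F}_p)$ and extend scalars. This gives a surjection $\pi_n$ from a subfunctor of $Y_n$ onto $\A_\kappa$.

By \eqref{eqn:orthogonal}, a map $P\rightarrow\A_\kappa$ that lifts through $\pi_n$ vanishes on $\pp_{n-1}P$. If $P$ is projective in $\fan$, this applies for every $r$, so the map is zero. For the second statement, the non-zero map $\A\rightarrow\A_\kappa$ does not lift through $\pi_p$.
\end{proof}

\subsection{Compact objects}

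The following construction uses a shifted cyclic subgroup, as in Carlson's theory of rank varieties \cite{C}.

\begin{lem}\label{lem:periodic}
Let $n=p^r$ with $r\geq1$. There is an unbounded complex $X$, with every term equal to $Y_n$, that is isomorphic in $\der(\fan)$ to $\bigoplus_{j\in\zed}\A_\kappa[j]$.
\end{lem}

\begin{proof}
Embed $E=(\zed/p)^r$ in $\sym_n$ by its regular action, and let $g_1,\ldots,g_r$ be a basis of $E$. Choose $\alpha_1,\ldots,\alpha_r\in\kappa$ linearly independent over $\mathbb{F}_p$, and put
\[
u:=\sum_i\alpha_i(g_i-1)\in\kappa E .
\]
Then $u^p=0$. Let $X$ be the periodic complex with terms $Y_n$ whose differentials are alternately $u$ and $u^{p-1}$, acting by place permutations.

The $E$-module $Y_n(\fg_t)$ is the permutation module on the maps $E\rightarrow\mathbf{t}$. The $t$ constant maps are killed by $u$. Every other orbit contributes a module $\kappa[E/E']$ with $E'\neq E$. This is a truncated polynomial algebra $\kappa[y_1,\ldots,y_m]/(y_1^p,\ldots,y_m^p)$ with $m\geq1$. The class of $u$ in its module of indecomposables $(E/E')\otimes_{\mathbb{F}_p}\kappa$ is $\sum_i\overline{g}_i\otimes\alpha_i$, which is non-zero by the choice of the $\alpha_i$. One may therefore take $y_1=u$. The module is then free over $\kappa[u]/(u^p)$, and contributes no cohomology.

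Hence $H^j(X)(\fg_t)$ has dimension $t$ for all $j$ and $t$. It follows that $\overline{H^j(X)}(s)$ is one-dimensional for $s=1$ and is zero otherwise. Since $\Lambda_1=\kring\times\kring$, Corollary \ref{cor:lambda} gives $H^j(X)\cong\A_\kappa$.

Now work in the derived category of $\f_n(\gr\op;\kappa)$, which is a category of modules over a ring. The canonical truncation $\tau_{>j}X$ is a sequential homotopy colimit of finite iterated extensions of objects $\A_\kappa[-i]$ with $i>j$. By Corollary \ref{cor:selfext} and the Milnor sequence, $\hom(\tau_{>j}X,\A_\kappa[1-j])=0$. So the map $\A_\kappa[-j]\rightarrow\tau_{\geq j}X$ has a retraction. This yields a map $X\rightarrow\A_\kappa[-j]$ that is an isomorphism on $H^j$.

Products of modules are exact, so these maps assemble to an isomorphism from $X$ to $\prod_j\A_\kappa[-j]=\bigoplus_j\A_\kappa[-j]$. It remains to apply the exact functor $\f_n(\gr\op;\kappa)\rightarrow\fan$.
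\end{proof}

\begin{prop}\label{prop:no_compacts}
If $C$ is a compact object of $\der(\fan)$, then $\hom(C,\A_\kappa[i])=0$ for all $i\in\zed$.
\end{prop}

\begin{proof}
In a Grothendieck category, sequential colimits of complexes are homotopy colimits. So $\hom(C,-)$ commutes with them.

Apply this in turn to the termwise polynomial filtration of $C$, to the canonical truncations $\tau_{\leq m}$, and to the brutal truncations $\sigma_{\geq-m}$. One finds that the identity of $C$ factors through a bounded complex $B$ whose terms have degree at most $d$, for some $d$.

Choose $n=p^r>d$ with $r\geq1$, and take $X$ as in Lemma \ref{lem:periodic}. Fix $i$ and $m$. For $l$ large, $\hom(B,(\sigma_{\geq l}X)[i])=0$ for degree reasons. The quotient $\sigma_{\geq-m}X/\sigma_{\geq l}X$ is a bounded complex with terms $Y_n$, so by \eqref{eqn:orthogonal} it receives no non-zero map from any shift of $B$. Hence $\hom(B,(\sigma_{\geq-m}X)[i])=0$.

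The same then holds for the retract $C$ of $B$. Passing to the colimit over $m$ gives $\hom(C,X[i])=0$. By Lemma \ref{lem:periodic}, $\A_\kappa$ is a direct summand of $X$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

By the proof of Theorem \ref{thm:derived}, every analytic functor $F$ is the kernel of a map $UJ^0\rightarrow UJ^1$ with $J^0,J^1\in\calg$.

If $\kring$ is a $\rat$-algebra, then $\calg=\flie$. The functor $U$ is thus exact and fully faithful on $\flie$, so its essential image is closed under kernels. Hence (1) implies (2). Condition (2) implies (3) and (4), since these hold for the category of modules over any small $\kring$-linear category.

If $\kring$ is not a $\rat$-algebra, some prime $p$ is not invertible in $\kring$. The functor $\A_\kappa$ is non-zero, so (3) fails by Lemma \ref{lem:no_projectives}, and (4) fails by Proposition \ref{prop:no_compacts}.

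Next suppose that $d!$ is invertible in $\kring$, so that $\flie^{\leq d}\subset\calg$. Let $F$ have degree at most $d$. Apply the left exact functor $\pp_d$ to the presentation of $F$ as a kernel. By Theorem \ref{thm:derived}(3), this exhibits $F$ as the kernel of a map $U((J^0)^{\leq d})\rightarrow U((J^1)^{\leq d})$. So $U:\flie^{\leq d}\rightarrow\fd$ is an equivalence, as before.

Finally, suppose that some prime $p\leq d$ is not invertible. Then $U$ sends the projective module $\catlie(1,-)=\kring\langle1\rangle$ to $\A$, which is not projective in $\fd$ by Lemma \ref{lem:no_projectives}. So $U:\flie^{\leq d}\rightarrow\fd$ is not an equivalence. \qed

\end{document}
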